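# A short proof that flag Grassmannians are not generated over a proper division subring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardinali, Giuzzi and Pasini proved that the $J$-Grassmannian of a building $A_n(K)$ or $D_n(K)$ is not generated over a proper division subring of $K$ when $J$ is a disconnected set of types. We give a one-page proof using sums and intersections of subspaces. It works for every $J$ with $|J|\ge 2$. A separate section extends the theorem to all buildings whose diagram is a tree.

## 1. The theorem and previous work

A *subspace* of a point-line geometry is a set of points that contains every line meeting it in at least two points. A set of points *generates* the geometry if it lies in no proper subspace.

Let $K$ be a division ring and $K_0$ a proper division subring. Let $\Delta(K)$ be the building $A_n(K)$ with $n\ge2$, or the building $D_n(K)$ with $n\ge3$ and $K$ commutative.

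**Theorem 1.** *If $J$ is any set of at least two types, then the points of $\mathrm{Gr}_J(\Delta(K_0))$ do not generate $\mathrm{Gr}_J(\Delta(K))$.*

The hypothesis $|J|\geq 2$ cannot be dropped, since a projective space is generated by its coordinate points.

**Previous results.** Blok and Pasini [2] proved the case $\mathrm{Gr}_{1,n}(A_n(K))$, $n\ge3$. Cardinali, Giuzzi and Pasini [3, Theorems 1.1 and 1.3] extended this to all disconnected $J$ in $A_n$ and $D_n$. Theirs is the only earlier proof of that theorem that I know. My description refers to its arXiv version.

They show that the "nearly rational" flags form a proper subspace, treating separately $J=\{1,n\}$ in $A_n$ and $J=\{1,-\}$, $\{1,+,-\}$, $\{+,-\}$ in $D_n$. The hard case is $\{+,-\}$. It uses a rationality lemma for exterior squares, the Klein correspondence, three subcases and a passage to a quotient $W^\perp/W$. Properness is proved with a Gaussian elimination lemma and an explicit flag in each geometry. The extension to other disconnected $J$ is sketched.

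**What is new.** I keep the nearly rational flags of [3], and their closure argument for nested pairs (the first half of Step 2 below). No result of [2] or [3] is assumed. Three observations replace the rest.

1. Forgetting members of a flag reduces every $J$ to a pair of types. This removes the case $\{1,+,-\}$ and the sketched extension.
2. Three non-collinear neighbours $M_1,M_2,M_3$ of a maximal totally singular subspace $N$ satisfy
$$N=(M_1\cap M_2)+(M_1\cap M_3)+(M_2\cap M_3).$$
This settles the hard case for all $n\geq3$ at once, with no exterior algebra, Klein correspondence or quotient.
3. Properness is visible among the flags through any one irrational element.

The proof also covers connected $J$, which the theorem of [3] does not. Sections 2 and 3 contain the whole proof. Section 4 gives a further generalization and is not needed for Theorem 1.

## 2. Definitions and basic facts

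**The buildings.** For $A_n(K)$, let $V$ be a right vector space with basis $e_1,\dots,e_{n+1}$. The elements of type $k$ are its $k$-dimensional subspaces, for $1\le k\le n$. Incidence is inclusion.

For $D_n(K)$, let $V$ have basis $e_1,f_1,\dots,e_n,f_n$ and quadratic form $q\big(\sum_i(e_ix_i+f_iy_i)\big)=\sum_i x_iy_i$. The elements of type $k\le n-2$ are the totally singular $k$-subspaces. The totally singular $n$-subspaces form two families, of types $+$ and $-$. Two of them are in the same family exactly when their intersection has even codimension in each. Every totally singular $(n-1)$-subspace lies in exactly one member of each family [5, Chapter 7]. Incidence is inclusion, except that elements $M,N$ of opposite families are incident when $\dim(M\cap N)=n-1$. We then call them *neighbours*.

**The Grassmannians.** The points of $\mathrm{Gr}_J$ are the flags of type $J$. To obtain a line, take a flag having all types except one type $j\in J$, complete it to a chamber in all possible ways, and take the $J$-parts. Only the members whose types are in $J$ or adjacent to $j$ matter, so this agrees with the definition in [3].

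Along a line, one member of the flag runs through a *pencil* and the others stay fixed. A pencil consists of either

- all subspaces strictly between two subspaces $A\subset B$ with $\dim B/A=2$, or
- all members of one family that contain a given element $U$ of type $n-2$.

Two distinct members have intersection $A$ and sum $B$ in the first case, and intersection $U$ and sum $U^\perp$ in the second. Hence:

**(F1)** If $Z,Z_1,Z_2$ belong to a pencil and $Z_1\ne Z_2$, then $Z_1\cap Z_2\subseteq Z\subseteq Z_1+Z_2$.

**Rationality.** A subspace of $V$ is *rational* if it is spanned by vectors with coordinates in $K_0$. The rational elements form the building $\Delta(K_0)$. A flag is rational if all its members are.

**(F2)** Sums and intersections of rational subspaces are rational.

Indeed, extension of scalars from $K_0$ to $K$ preserves inclusions, sums and dimensions. By the dimension formula it also preserves intersections.

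**(F3)** There are irrational elements of every type.

Choose $\eta\in K\setminus K_0$ and put $v=e_1+e_2\eta$, so that $\langle v\rangle$ is irrational. Take the span of a nonempty initial segment of
$$v,e_3,\dots,e_{n+1}\quad(\text{for }A_n),\qquad\qquad v,e_3,\dots,e_n,\,f_2-f_1\eta\quad(\text{for }D_n).$$
It meets $\langle e_1,e_2\rangle$ in $\langle v\rangle$, so it is irrational by (F2). The second list spans a totally singular $n$-subspace, and replacing $e_n$ by $f_n$ gives one in the other family.

## 3. Proof of Theorem 1

We need a proper subspace $\Omega$ of $\mathrm{Gr}_J$ containing all rational flags.

### Step 1. Reduction to two types

Choose $J'\subseteq J$ with $|J'|=2$. The forgetful map $\mathrm{Gr}_J\to\mathrm{Gr}_{J'}$ is surjective and sends rational flags to rational flags. It maps each line either to a point or bijectively onto a line. So the preimage of a proper subspace containing the rational flags is again such a subspace.

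We may therefore assume that $|J|=2$.

### Step 2. The case $J\ne\{+,-\}$

The points are nested pairs $X\subset Y$. Put
$$\Omega=\{(X,Y): X\subseteq R\subseteq Y\text{ for some rational subspace }R\}.$$
This set contains the rational flags.

Suppose that two distinct points of a line lie in $\Omega$, with witnesses $R_1$ and $R_2$. By (F1) and (F2), all points of the line have the witness $R_1+R_2$ if $X$ varies, and $R_1\cap R_2$ if $Y$ varies. Thus $\Omega$ is a subspace.

By (F3), choose an irrational $Y$. Its rational subspaces span a proper subspace $Y^\circ$ of $Y$. Choose $X\subset Y$ of the required dimension with $X\not\subseteq Y^\circ$. Then $(X,Y)\notin\Omega$, so $\Omega$ is proper.

### Step 3. The case $J=\{+,-\}$

Let $\Omega$ consist of the flags $\{M,N\}$ such that $M$ is rational, or $N$ is rational, or $M\cap N$ contains a rational $(n-2)$-subspace. This set contains the rational flags.

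Fix $N$ in either family. The map $M\mapsto M\cap N$ identifies its neighbours with its hyperplanes. So the neighbours form a projective space $N^*$ of dimension $n-1\ge2$. Its lines are the pencils
$$\ell_U=\{M\in N^*:M\supset U\},\qquad U\subset N,\quad \dim U=n-2.$$
Every line of $\mathrm{Gr}_{+,-}$ is a line of some $N^*$. It therefore suffices to show that
$$\Omega_N=\{M\in N^*:\{M,N\}\in\Omega\}$$
is always a subspace of $N^*$, and is proper for some $N$.

If $N$ is rational, then $\Omega_N=N^*$. Now let $N$ be irrational; such an $N$ exists by (F3).

*The rational neighbours of $N$ all lie on one line of $N^*$.* Otherwise three of them, $M_1,M_2,M_3$, cut out the coordinate hyperplanes $x_1=0$, $x_2=0$, $x_3=0$ for some basis of $N$. Each basis vector lies in at least two of these hyperplanes. Also $M_a\cap M_b\subset N$ for $a\ne b$, since $M_a\cap M_b=U$ for the line $\ell_U$ joining them. Hence
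$$N=(M_1\cap M_2)+(M_1\cap M_3)+(M_2\cap M_3).$$
By (F2) this makes $N$ rational, a contradiction.

Next, *$U$ is rational if and only if $\ell_U$ has two distinct rational members.* Two such members intersect in $U$. Conversely, a rational $U$ is an element of $D_n(K_0)$, so it lies in at least two rational members of each family.

Thus $\Omega_N$ consists of the rational neighbours of $N$ and the lines joining them. It is therefore empty, a point or a line. In each case it is a proper subspace of $N^*$. ∎

### Consequences

The following contains Corollary 1.2 and Lemma 1.4 of [3].

**Corollary.**

1. *The Grassmannian of totally singular $(n-1)$-subspaces for $q$ is not generated by its rational points.*
2. *If $K$ is not finitely generated as a division ring and $|J|\ge2$, then no finite set generates $\mathrm{Gr}_J(\Delta(K))$.*

*Proof.* (1) The map $\{M,N\}\mapsto M\cap N$ is an isomorphism from $\mathrm{Gr}_{+,-}$ onto this Grassmannian, over both $K_0$ and $K$. It commutes with extension of scalars.

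(2) The members of finitely many flags are spanned by finitely many vectors. Their coordinates generate a proper division subring $K_0$, and Theorem 1 applies. ∎

## 4. Extension to other buildings

Let $\Delta$ be a building of type $(W,S)$ with $S$ finite, viewed as a set of chambers with Weyl distance $\delta$. An element of type $s$ is a residue of type $S\setminus\{s\}$. Two elements are incident when they meet. Define $\mathrm{Gr}_J(\Delta)$ as in Section 2.

Fix a *convex* set $C$ of chambers, meaning one that contains every minimal gallery between two of its members. Call an element or a flag *rational* if it is part of a chamber in $C$.

**Theorem 2.** *Suppose that the diagram of $\Delta$ is a tree, that $|J|\ge2$, and that some element with type in $J$ is irrational. Then the rational $J$-flags do not generate $\mathrm{Gr}_J(\Delta)$.*

For example, let $\Delta$ be the building of a split simple algebraic group over a field $K$. The chambers defined over a proper subfield form a convex set, because any two lie in an apartment of such chambers. So Theorem 1 holds for all these groups, including the exceptional ones.

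We use the following standard facts [1, Chapters 2 and 5].

- **(a)** Residues are convex. Every reduced word for $\delta(c,c')$ is the type of a minimal gallery from $c$ to $c'$.
- **(b)** For residues $R,R'$ of types $I,I'$, the set $\delta(R,R')$ is a $(W_I,W_{I'})$-double coset. Its shortest element $w$ is its only element that cannot be shortened by a generator in $I$ on the left or in $I'$ on the right. The chambers $c\in R$ with $w\in\delta(c,R')$ form a residue of type $I\cap wI'w^{-1}$.
- **(c)** If $s\in S$ does not occur in the reduced words for $w$, and $w^{-1}sw\in S$, then $s$ commutes with every generator that does occur in them.

*Proof of Theorem 2.* Step 1 applies unchanged. So assume that $J=\{s_0,s_m\}$, where $s_0,\dots,s_m$ is a path in the diagram and some element of type $s_m$ is irrational. For elements $u,v$ of types $s_a,s_b$, write $u\le v$ if they are incident and $a\le b$. This is a partial order, because each $s_k$ separates the earlier nodes from the later ones in the tree.

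**Claim.** *If $u,u'\le y$ and $u,u'$ are rational, then $u,u'\le r\le y$ for some rational $r$.*

Choose $r$ minimal with $u,u'\le r\le y$, and let $s_k$ be its type. We show that $r$ is rational, and may assume $r\ne u,u'$. Let $w$ be the shortest element of $\delta(u,u')$.

In any convex set meeting both $u$ and $u'$, a closest pair of chambers from $u\times u'$ has Weyl distance $w$. Otherwise (a) and (b) would give a closer pair. Choose such pairs $(c,c')$ in $r$ and $(d,d')$ in $C$.

Since $c,c'\in r$, the generator $s_k$ does not occur in $w$. The generator $s_{k-1}$ does occur: otherwise $c,c'$ would lie in one element of type $s_{k-1}$, contradicting the minimality of $r$. By (c), $w^{-1}s_kw\notin S$. By (b), the chambers $c$ and $d$ therefore lie in a residue whose type omits $s_k$. Hence $d\in r$, which proves the claim.

Now let $\Omega$ be the set of $J$-flags $(x,y)$ with $x\le r\le y$ for some rational $r$. It contains the rational flags.

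*$\Omega$ is a subspace.* Up to reversing the path, a line has the form $\{(x_c,y):c\in\Pi\}$. Here $\Pi$ is an $s_0$-panel and $x_c$ is the element of type $s_0$ containing $c$. Suppose that two distinct points $(x_{c_1},y)$ and $(x_{c_2},y)$ lie in $\Omega$. The claim gives them a common witness $r$.

Choose a chamber $e\in r\cap x_{c_1}$. Since $s_0$ does not occur in $\delta(e,c_1)$, every $c\in\Pi\setminus\{c_1\}$ satisfies
$$\delta(e,c)=\delta(e,c_1)s_0=\delta(e,c_2).$$
By (b), $\delta(r,x_c)=\delta(r,x_{c_2})$, and this double coset contains $1$. So $r$ meets every $x_c$ and is a witness for the whole line.

*$\Omega$ is proper.* Let $y$ be irrational of type $s_m$. If no rational element lies below $y$, then no flag through $y$ is in $\Omega$. Otherwise the claim gives a greatest rational $r\le y$, of some type $s_k$ with $k<m$.

Choose $c\in r\cap y$ and a chamber $d$ with $\delta(c,d)=s_ks_{k-1}\cdots s_0$. Then $d\in y$. Let $x$ be the element of type $s_0$ containing $d$. The product $s_k\cdots s_0$ has only one reduced word, so by (b) it is the shortest element of $\delta(r,x)$. Thus $x$ does not meet $r$, and $(x,y)\notin\Omega$. ∎

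The claim is modelled on Tits's intersection property of shadows [5, Chapter 12]. Ordering elements along a path of the diagram is a known device; see, for example, [4].
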